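# Warm Dark Matter via the Supersymmetric Higgs Portal for Arbitrary Initial Conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A singlet fermion $\bar\chi$ coupled through the supersymmetric Higgs portal has been proposed as dark matter which is necessarily warm, assuming a tree-level mass and an initially empty dark sector. We remove both assumptions. Let $\eta\ge1$ be the ratio of the $\bar\chi$ mass to its part from electroweak symmetry breaking. For standard cosmology below 63 GeV and *any* initial $\bar\chi$ momentum spectrum, we prove from the leading-order kinetic equation that $M_{\bar\chi}<2.1\,\eta^{2/3}$ keV, and that the velocity dispersion exceeds that of a thermal relic of mass $1.41\,\eta^{6/11}$ keV. Higgs decay alone gives $1.7\,\eta^{2/3}$ keV and $1.0\,\eta^{1/2}$ keV, so both bounds are close to optimal. No choice of initial state can therefore reconcile the tree-level case, $\eta=1$, with the Lyman-$\alpha$ limit on the velocity dispersion. However, the $B\mu$ term generates a one-loop mass which gives $\eta\gg1$ for a TeV-scale pseudoscalar Higgs. For a reference value of the loop logarithm and a reheating temperature of order 100 GeV, the equivalent thermal mass is about $3.5\,(m_A/{\rm TeV})$ keV. The model is then warm and allowed by Lyman-$\alpha$ data for $m_A\gtrsim1.6$ TeV.

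**Introduction:** Cold dark matter describes structure on large scales, while smaller scales test whether dark matter has a primordial velocity dispersion. Limits on warm dark matter (WDM) are quoted as lower bounds on the mass of a thermal relic. The Lyman-$\alpha$ forest gives 5.7 keV at 95% c.l. [1], with more conservative analyses giving 3.1 keV [2] and 2.8–3.3 keV [3]. Strong lensing gives 6.5–7.4 keV [4].

In most WDM models the particle mass is an input. McDonald and Sahu [5] proposed a model in which it is an output. One operator gives the $Z_2$-singlino $\bar\chi$ both its mass and its coupling to the Higgs doublets, and the relic density then requires a mass of 0.3–4 keV. Their calculation used the tree-level mass and freeze-in [6] from zero initial abundance. The momentum distribution and the Lyman-$\alpha$ constraint were left open.

Several later results bear on this model. Freeze-in spectra from an empty initial state, and the lower mass limits they imply, are now well understood [7, 8]. The Pauli principle gives a lower limit of 1.5–2 keV for any production mechanism [3, 9]. This leaves the upper part of the range of [5] open, if inflaton decay or another source supplies a cold $\bar\chi$ population. The closest work is that of Dedes, Karamitros and Pilaftsis [10]. They showed, in a non-supersymmetric two-doublet model, that soft Higgs mixing gives a singlet fermion a one-loop mass, and they computed its abundance from an empty initial state. The loop used below is the supersymmetric counterpart of theirs.

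Here we derive an *upper* bound on the mass and a *lower* bound on the velocity dispersion which hold whatever population was produced earlier. To our knowledge these bounds are new, as is the resulting relation between the warmness of the dark matter and the heavy Higgs mass.

**The Model:** The superpotential of [5] is

$$W=W_{\rm MSSM}+c\,\chi^2H_uH_d+\tfrac12M_0\chi^2 , \tag{1}$$

where $\chi$ is odd under a $Z_2$ and $c\sim1/M_S$ comes from a heavy messenger. As in [5], the scalar component of $\chi$ is taken to be heavy. We use real parameters, $v=174.1$ GeV, $m_h=125.2$ GeV and the decoupling limit $m_A\gg m_h$.

To first order in $c$ the singlino mass is $M=M_0+2c\langle H_uH_d\rangle$. The Higgs expectation values contribute $M_{sb}=cv^2\sin2\beta$. An R-symmetry can forbid $M_0$, but it is broken by the soft term $V\supset-bH_uH_d+{\rm h.c.}$, where $b=B\mu=\frac12m_A^2\sin2\beta$.

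The Higgs mass matrix has off-diagonal entry $-b$ and eigenvalues close to $0$ and $m_A^2$. Each of the two $SU(2)$ components therefore adds to $\langle H_uH_d\rangle$ the term

$$\int\!\frac{d^4k_E}{(2\pi)^4}\frac{b}{k^2(k^2+m_A^2)}=\frac{b}{16\pi^2}\left(\ln\frac{\mu_R^2}{m_A^2}+1\right), \tag{2}$$

where $\mu_R$ is the renormalization scale. Since $M$ cannot depend on $\mu_R$, we have $dM_0/d\ln\mu_R=-cb/2\pi^2$.

The condition $M_0=0$ can thus hold at only one scale. We impose it at $\Lambda$, the lower of $M_S$ and the scale at which the soft terms are generated. Running down to $m_A$ gives

$$\eta\equiv\left|\frac{M}{M_{sb}}\right|=\left|1+\frac{m_A^2L}{8\pi^2v^2}\right|,\qquad L=1+2\int_{m_A}^{\Lambda}\frac{(cb)(\mu_R)}{(cb)(m_A)}\frac{d\mu_R}{\mu_R}. \tag{3}$$

We neglect the running between $m_A$ and $m_h$. At leading logarithm $L=1+\ln(\Lambda^2/m_A^2)$, which is 30 for $m_A=2$ TeV and $\Lambda=4\times10^9$ GeV. The running of $cb$ depends on the superpartner spectrum and can be large, so $L=30$ is only a reference value. It gives $\eta=1+12.5\,(m_A/{\rm TeV})^2$, so the loop dominates the mass.

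The loop does not enhance the coupling to the light Higgs, which is $-(M_{sb}/2v^2)H^\dagger H\,\bar\psi\psi$, with $\psi$ the Majorana field of the singlino. Hence

$$\Gamma(h\to\bar\chi\bar\chi)=\frac{M_{sb}^2\,m_h}{8\pi v^2}. \tag{4}$$

In the following we will bound the mass, phase-space density and free-streaming length in terms of $\eta$ alone. We take $M>0$ and $\eta\ge1$. The bounds do not use Eq. (3), so they also apply if there is an explicit mass.

**Relic Abundance of $\bar\chi$:** We assume that the Universe is radiation dominated at $T=m_h/2$ and evolves in the standard way afterwards, with conserved entropy. Nothing is assumed about earlier times. Let $x=m_h/T$, let $q=p/T$ be the comoving momentum, and let $f(q,x)$ be the isotropic, unpolarized $\bar\chi$ occupation number. At $x=2$ it is an arbitrary function with $0\le f\le1$. The number density is $NT^3/\pi^2$, where $N=\int q^2f\,dq$.

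We use $g_*=100$ during production, slightly above the Standard Model value at these temperatures, which is conservative. From now on *masses are in keV* unless a unit is shown. Then

$$\kappa\equiv\frac{\Gamma}{H(T=m_h)}=7.71\times10^{-3}\,\frac{M^2}{\eta^2},\qquad MN_\infty=0.1893 , \tag{5}$$

where $N_\infty$ is the final value of $N$ and the second equation is $\Omega_{\bar\chi}h^2=0.120$. We consider $M\ll m_h$ and $\kappa\le10^3$. This covers the whole freeze-in regime and extends well into thermal equilibrium.

The daughter energy in Higgs decay is uniformly distributed. The decay rate per unit volume into empty states of energies $p,p'$ is therefore $(m_h\Gamma/2\pi^2)\,n_B\,dp\,dp'$ on the region $4pp'\ge m_h^2$, where $n_B=(e^{q+q'}-1)^{-1}$. Including Pauli blocking and inverse decays, and writing $f'=f(q',x)$,

$$q^2\partial_xf=\kappa x^2\!\int_{x^2/4q}^\infty\! dq'\left[n_B(1-f)(1-f')-(1+n_B)ff'\right]. \tag{6}$$

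We will only use Eq. (6) as a lower bound on $\partial_xf$. Any further non-negative source, such as decay of the singlet scalar, may therefore be added.

Eq. (6) omits off-shell channels and thermal shifts of $v$ and $m_h$, which are small for $x\ge2$. A 20% change in the rate would move our mass bounds by less than 8%. The bounds in Eqs. (11), (19) and (22) below follow from Eqs. (5) and (6) without further approximation.

The bracket in Eq. (6) equals $n_B-n_B(f+f')-ff'$. We integrate over $q$ and bound the three terms in turn.

(i) Since $n_B\ge e^{-q-q'}$, the first term gives at least $xK_1(x)$.

(ii) Since $q+q'\ge x\ge2$, we have $n_B\le e^{-q-q'}/(1-e^{-2})$. The function $q^{-2}e^{-q-x^2/4q}$ is largest at $q=r-1$, where $r=\sqrt{1+x^2/4}$. The second term therefore has magnitude at most

$$\frac{2N e^{-2r}}{(1-e^{-2})(r-1)^2}.$$

The ratio of this to $NxK_1(x)$ is proportional to the product of $(r+1)/(r-1)$, $x^{-2}e^{x-2r}$ and $(xe^xK_1)^{-1}$. Each factor decreases for $x\ge2$, and the ratio is 2.85 at $x=2$.

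(iii) On the integration region $1\le(4qq'/x^2)^2$, so the third term has magnitude at most $16N^2/x^4$.

We thus obtain a closed inequality which makes no reference to the shape of $f$,

$$\frac{dN}{dx}\ge\kappa\left[x^3K_1(x)(1-3N)-\frac{16N^2}{x^2}\right]. \tag{7}$$

On $2\le x\le10$ we have $x^5K_1\ge1.86$. Whenever $N\le0.1$ in this interval, Eq. (7) then gives $dN/dx\ge\kappa x^3K_1(1-3.9N)>0$. Using $\int_2^{10}x^3K_1dx=3.54$ and $N(2)\ge0$,

$$N(10)\ge\min\left\{0.1,\ \frac{1-e^{-13.8\kappa}}{3.9}\right\}. \tag{8}$$

Eq. (7) also limits the rate of depletion,

$$\frac{d}{dx}\frac1N\le\frac{16\kappa}{x^2}\qquad\text{whenever }N\le\tfrac13 . \tag{9}$$

After $x=10$, the inverse of the lower bound (8) can therefore grow by at most $1.6\kappa$. The right-hand side of Eq. (8) is concave and non-decreasing in $\kappa$, and equals 0.096 at $\kappa=0.034$. Hence

$$N_\infty\ge2.80\,\kappa\quad(\kappa\le0.034),\qquad N_\infty\ge\frac{1}{10.5+1.6\kappa}\quad(\kappa\ge0.034). \tag{10}$$

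Eq. (5) requires $\sqrt\kappa\,N_\infty=0.0166/\eta$. The second bound gives $\sqrt\kappa\,N_\infty>0.0174$ throughout $0.034\le\kappa\le10^3$, so this range always overproduces dark matter. The first bound then gives $M^3\le8.77\,\eta^2$, that is,

$$\boxed{M<2.07\,\eta^{2/3}\ {\rm keV}.} \tag{11}$$

This holds for every initial spectrum and every reheating temperature $T_R\ge m_h/2$. At $\eta=1$ it removes the upper half of the range found in [5].

To see how sharp Eq. (11) is, consider an empty initial state with $T_R\gtrsim100$ GeV, but with $T_R$ too low to populate the heavy Higgs bosons and superpartners. For $f\ll1$, integrating Eq. (6) from $x=0$ gives the known decay spectrum [7],

$$q^2f=2\sqrt\pi\,\kappa\,q^{3/2}\,{\rm Li}_{5/2}(e^{-q}), \tag{12}$$

with $N_\infty=4.89\kappa$, $\langle q\rangle=2.45$ and $\langle q^2\rangle=8.51$.

Annihilation of the light doublet has summed squared amplitude $4sM_{sb}^2/v^4$, and produces singlinos at the rate $\zeta(3)^2M_{sb}^2T^6/4\pi^5v^4$ per unit volume. For instantaneous reheating it adds $1.2\,\kappa\,T_R/{\rm TeV}$ to $N_\infty$. The abundance then has the same form as in [10], and

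$$M\simeq1.71\,\eta^{2/3}\left(1+\frac{T_R}{4\ {\rm TeV}}\right)^{-1/3}{\rm keV}. \tag{13}$$

Unlike Eq. (11), this estimate includes the region $x<2$, where thermal corrections matter. Discarding that region and the Bose enhancement gives $N_\infty=\kappa\int_2^\infty x^3K_1dx=3.56\kappa$, which changes 1.71 to 1.90. Eq. (11) is therefore attained to within about 20%.

**The Phase-Space Density of $\bar\chi$:** The velocity dispersion is proportional to $u=\langle q^2\rangle^{1/2}/M$. A thermal relic at temperature $\theta T$ has $N=1.803\,\theta^3$ and $\langle q^2\rangle^{1/2}=3.597\,\theta$. Following [8], we define $m_{\rm eff}$ as the mass of the thermal relic with the same density and the same $u$. This also fixes the phase-space density $Q=\rho/\sigma^3$ [11], where $\sigma$ is the one-dimensional dispersion. Using Eq. (5),

$$m_{\rm eff}=\left(\frac{1.697}{u}\right)^{3/4},\qquad Q=9.9\times10^7\,m_{\rm eff}^4\ \frac{\rm eV/cm^3}{({\rm km/s})^3}. \tag{14}$$

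A light singlino must be numerous, so the Pauli principle makes it fast. A heavier singlino couples more strongly, so Higgs decay gives it a larger high-momentum tail. To combine these effects we must show that an earlier population cannot block or absorb the tail.

Suppose first that $M\ge0.65$. Eqs. (5) and (11) give $\kappa N_\infty\le3.03\times10^{-3}$. By Eq. (9), $\max(1/N,3)$ grows by at most $8\kappa$ after $x=2$. Therefore at all $x\ge2$

$$N\le\bar N\equiv\frac{N_\infty}{1-8\kappa N_\infty}<0.3,\qquad \kappa\bar N<3.2\times10^{-3}. \tag{15}$$

Put $a=x^2/4q$ and $y=(a^3+3\bar N)^{1/3}$. The function $e^{-q'}/q'^2$ is decreasing. Subject to $f'\le1$ and $N\le\bar N$, the integral $\int_a^\infty e^{-q'}f'dq'$ is thus largest when the shell $a<q'<y$ is completely filled. Hence

$$\int_a^\infty n_B(1-f')\,dq'\ge e^{-q-y}.$$

We also have $\int_a^\infty(1+n_B)f'dq'\le\bar N/[(1-e^{-2})a^2]$. Eq. (6) then gives, for each mode separately,

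$$\partial_xf\ge\gamma(1-f)-\lambda f,\qquad \gamma=\frac{\kappa x^2}{q^2}e^{-q-y},\quad\lambda=\frac{18.6\,\kappa\bar N}{x^2}.$$

Integrating from $x=2$, the final occupation is at least $e^{-\int\lambda}(1-e^{-\int\gamma})$. By Eq. (15), $\int\lambda\,dx<0.03$. Since $x^2dx=4q^{3/2}a^{1/2}da$ and $a^{1/2}da=y^2a^{-3/2}dy\ge y^{1/2}dy$,

$$\int_2^\infty\gamma\,dx\ge4\kappa\,q^{-1/2}e^{-q}\;\Gamma\!\left(\tfrac32,\,(q^{-3}+3\bar N)^{1/3}\right),$$

where $\Gamma(\cdot,\cdot)$ is the upper incomplete gamma function. For $q\ge2$ its second argument is below 1.01, so it exceeds $1/2$. As $2\kappa q^{-1/2}e^{-q}<0.007$ there, we obtain

$$f(q,\infty)\ge1.9\,\kappa\,q^{-1/2}e^{-q}\qquad(q\ge2). \tag{16}$$

Thus about half of the tail of Eq. (12) is present for any initial state.

The tail (16) contributes $1.9\,\kappa\,\Gamma(\frac52+k,2)$ to $\int q^{2+k}f\,dq$. This is $1.388\kappa$, $4.92\kappa$ and $20.14\kappa$ for $k=0,1,2$. Since $\kappa/N_\infty=0.04073\,M^3/\eta^2$, the tail holds a fraction $F=0.0565\,M^3/\eta^2$ of the particles. The remainder has occupation at most one, so its moments are at least those of a filled Fermi sphere of radius $[3N_\infty(1-F)]^{1/3}$. Therefore

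$$u^2\ge\frac{0.820\,M}{\eta^2}+\frac{0.411\,(1-F)^{5/3}}{M^{8/3}}\ge\frac{0.768\,M}{\eta^2}+\frac{0.411}{M^{8/3}}, \tag{17}$$

where we used $(1-F)^{5/3}\ge1-\frac53F$ and $M\ge0.65$. The last expression is smallest at $M=1.10\,\eta^{6/11}$, which gives

$$u^2\ge1.16\,\eta^{-16/11}. \tag{18}$$

For $M<0.65$ the Fermi sphere alone gives $u^2\ge0.411M^{-8/3}>1.29$, so Eq. (18) holds for every mass. From Eq. (14),

$$\boxed{m_{\rm eff}<1.41\,\eta^{6/11}\ {\rm keV},} \tag{19}$$

or $Q<4\times10^8\,\eta^{24/11}\,({\rm eV/cm^3})/({\rm km/s})^3$. For given $\eta$, the singlino has a minimum warmness *however it was produced*.

For comparison, Eqs. (12) and (13) with $T_R\ll4$ TeV give

$$m_{\rm eff}\simeq1.0\,\eta^{1/2}\ {\rm keV}. \tag{20}$$

Eq. (19) exceeds this by only a factor $1.41\,\eta^{1/22}$. Eq. (20) is also insensitive to the region $x<2$. Keeping only $x>2$ with Boltzmann statistics gives $\int q^4f\,dq=\frac\kappa4\int_2^\infty x^5K_3\,dx=37.1\kappa$. Then $\langle q^2\rangle=10.4$ and $M=1.90\,\eta^{2/3}$, and the coefficient in Eq. (20) is again 1.0.

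The bound is tighter if there is no very cold source. In the dilute limit $f\ll1$, let this $x>2$ component be a fraction $\phi$ of the dark matter, so that $M=1.90\,(\eta^2\phi)^{1/3}$. If the remainder has $\langle q^2\rangle\ge1$, the inequality of arithmetic and geometric means gives $\langle q^2\rangle\ge1+9.4\phi\ge3(4.7\phi)^{2/3}$ for the total. The fraction $\phi$ cancels in $u$, leaving

$$m_{\rm eff}<1.1\,\eta^{1/2}\ {\rm keV}. \tag{21}$$

Higgs annihilation, the source considered in [5], meets this condition easily. A pair with energies $k_1,k_2$, in units of $T$, annihilates with weight $s/k_1k_2$. The mean-square energy of each daughter is $(k_1+k_2)^2/3-s/12$. Averaging over Bose distributions gives $\langle q^2\rangle=\frac23\langle k^2\rangle+\frac49\langle k\rangle^2=10.1$. This is still 5.8 after entropy dilution from $g_*=228.75$.

**Free-streaming length of $\bar\chi$:** The free-streaming length depends mainly on the first moment, which gives less weight to the tail. Repeating the argument with $k=1$ gives, for $M\ge0.65$,

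$$\frac{\langle q\rangle}{M}\ge\frac{0.2004\,M^2}{\eta^2}+\frac{0.621\,(1-F)^{4/3}}{M^{4/3}}\ge\frac{0.146\,M^2}{\eta^2}+\frac{0.621}{M^{4/3}} .$$

The minimum is at $M=1.37\,\eta^{3/5}$. For $M<0.65$ the Fermi sphere gives $\langle q\rangle/M>1.1$. So for every mass and initial state

$$\frac{\langle q\rangle}{M}\ge0.68\,\eta^{-4/5}. \tag{22}$$

A thermal relic of mass $m$ has $\langle q\rangle/m=1.487\,m^{-4/3}$. The mean singlino velocity therefore exceeds that of a thermal relic of mass $1.8\,\eta^{3/5}$ keV.

The estimate of the free-streaming length used in [5] becomes $\lambda_{fs}\approx0.18\,{\rm Mpc}\times\langle q\rangle/M$ at $g_*=100$. It gives $\lambda_{fs}\gtrsim0.12\,\eta^{-4/5}$ Mpc in general, and $\lambda_{fs}\approx0.26\,\eta^{-2/3}$ Mpc for Higgs decay.

**Lyman-$\alpha$ constraints:** We compare with observations by matching moments to a thermal relic. This procedure has been checked against linear power spectra for freeze-in distributions [8]. It is an approximation, and matching criteria need not reproduce a direct fit to the flux spectrum [3].

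For $\eta=1$ the equivalent thermal mass is below 1.41 keV by the second moment and below 1.8 keV by the first. Both are far below the limit of 5.7 keV [1], and also below the conservative limits of 2.8–3.3 keV [2, 3]. By either criterion, a singlino whose mass comes only from the Higgs expectation values is excluded as the whole of the dark matter, for every initial state.

The one-loop mass changes this conclusion. When the loop dominates, Eqs. (3) and (20) give

$$m_{\rm eff}\simeq3.5\ {\rm keV}\left(\frac{m_A}{1\ {\rm TeV}}\right)\left(\frac{|L|}{30}\right)^{1/2}. \tag{23}$$

The portal coupling has dropped out, and $\tan\beta$ can enter only through $L$. Values for $L=30$ are as follows, with $M$ and $m_{\rm eff}$ in keV.

| $m_A$ (TeV) | $\eta$ | $M$, Higgs decay | $M$, bound (11) | $m_{\rm eff}$, Higgs decay | $m_{\rm eff}$, bound (19) |
|---|---|---|---|---|---|
| tree level | 1 | 1.7 | 2.1 | 1.0 | 1.4 |
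| 1 | 13.5 | 9.7 | 12 | 3.7 | 5.8 |
| 2 | 51 | 24 | 29 | 7.1 | 12 |
| 3 | 114 | 40 | 49 | 11 | 19 |
| 5 | 314 | 79 | 96 | 18 | 33 |

Higgs decay satisfies the 5.7 keV limit for $\eta\gtrsim33$, that is, for $m_A\gtrsim1.6$ TeV and $M\gtrsim18$ keV. The lensing limit of 7.4 keV requires $m_A\gtrsim2.1$ TeV. Conversely, for any production history covered by Eq. (21), the 5.7 keV limit requires $\eta\gtrsim27$, or

$$m_A\gtrsim1.4\ {\rm TeV}\,\left(30/|L|\right)^{1/2}. \tag{24}$$

For arbitrary initial states Eq. (19) formally requires $\eta\gtrsim13$. We do not quote this as an observational limit. At large $\eta$ the spectrum which minimizes Eq. (17) is a cold core with a small hot tail, for which moment matching is unreliable.

**Discussion and Conclusions:** We have shown that Higgs decay below 63 GeV and the Pauli principle together bound the mass and the coldness of the $Z_2$-singlino. The bounds, Eqs. (11) and (19), are independent of the earlier history of the Universe, and Higgs decay from an empty state comes close to both. They use only the decay rate (4), so they apply equally to any light Majorana fermion with this Higgs coupling.

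The tree-level mass relation of [5] leads to dark matter which is too warm. In the supersymmetric model, however, that relation is changed at one loop by the $B\mu$ term. With no additional fields or couplings, the relic density gives a mass of about 20–80 keV for $m_A=2$–5 TeV, $L=30$ and $T_R$ of order 100 GeV. At $m_A=2$ TeV the required coupling is $1/c\approx7\times10^{10}\sin2\beta$ GeV, consistent with our reference value of $\Lambda$.

There are three limitations. First, the bounds do not cover late entropy production or $T_R<m_h/2$; low reheating temperatures are studied in [12]. Second, Eq. (3) assumes that no other $\chi$ mass is generated at $\Lambda$, such as a supergravity term of the order of the gravitino mass. Third, $L$ must be computed for each model of supersymmetry breaking.

Within these assumptions the model can be tested despite its tiny coupling. Discovery of a pseudoscalar Higgs below the limit (24) would rule out thermally produced singlino dark matter. Discovery of one at a few TeV would imply a free-streaming cutoff, with an equivalent thermal mass within a factor of a few of present limits.

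**References**

[1] V. Iršič et al., Phys. Rev. D 109, 043511 (2024), arXiv:2309.04533.

[2] B. Villasenor, B. Robertson, P. Madau and E. Schneider, Phys. Rev. D 108, 023502 (2023), arXiv:2209.14220.

[3] Z. Xu, Z. Yang and J. Zhang, arXiv:2611.39525.

[4] D. Gilman et al., arXiv:2606.05277.

[5] J. McDonald and N. Sahu, arXiv:0809.0247. The $Z_2$-singlino was introduced by the same authors in JCAP 06 (2008) 026, arXiv:0802.3847.

[6] J. McDonald, Phys. Rev. Lett. 88, 091304 (2002); L. J. Hall, K. Jedamzik, J. March-Russell and S. M. West, JHEP 03 (2010) 080.

[7] M. Shaposhnikov and I. Tkachev, hep-ph/0604236; K. Petraki and A. Kusenko, arXiv:0711.4646; D. Boyanovsky, arXiv:0807.0646.

[8] A. Kamada and K. Yanagi, arXiv:1907.04558; G. Ballesteros, M. A. G. Garcia and M. Pierre, arXiv:2011.13458; F. D'Eramo and A. Lenoci, arXiv:2012.01446; F. D'Eramo, A. Lenoci and A. Dekker, arXiv:2506.13864.

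[9] M. Carena, N. M. Coyle, Y.-Y. Li, S. D. McDermott and Y. Tsai, arXiv:2108.02785.

[10] A. Dedes, D. Karamitros and A. Pilaftsis, arXiv:1704.01497.

[11] C. J. Hogan and J. J. Dalcanton, Phys. Rev. D 62, 063511 (2000).

[12] D. Feiteira and V. Oliveira, arXiv:2606.20815; D. Feiteira, O. Lebedev and V. Oliveira, arXiv:2602.20242.
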